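\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Pd}{\mathcal{P}_d}
\newcommand{\Rd}{\mathcal{R}_d}
\newcommand{\He}{\mathrm{He}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{Berry--Esseen theorems for finite free and free convolutions: Uniformity in the degree and the exact rate}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove a Berry--Esseen theorem for finite free convolutions of real-rooted polynomials. The summands are arbitrary and the constant does not depend on the degree. When the summands are uniformly small, each zero is estimated individually. Letting the degree tend to infinity, we bound the Kolmogorov distance in the free central limit theorem by a constant times the third Lyapunov fraction; this removes the square root in the bound of Chistyakov and G\"otze for non-identical distributions. More generally, assuming only finite variances, we determine the order of this distance up to the sum of the squared variances. We also find the number of self-convolutions needed to bring every polynomial close to the Hermite polynomial, as asked by Hashemi and Hyun.
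\end{abstract}

\section{Introduction}
The free convolution $\boxplus$ describes the distribution of a sum of freely independent random variables, and its central limit is the semicircle law $\omega$. It has a counterpart $\boxplus_d$ for polynomials of degree $d$, which goes back to Walsh \cite{Wal} and was connected with random matrices by Marcus, Spielman and Srivastava \cite{MSS}. The central limit for $\boxplus_d$ is the Hermite polynomial, and $\boxplus_d$ approximates $\boxplus$ as $d\to\infty$ \cite{AP1,Mar}. The subject of this paper is the speed of convergence in these two central limit theorems.

Let $\mu_1,\dots,\mu_N$ be probability measures with mean $0$ and with variances $\sigma_l^2$ which sum to $1$. We put $L_k=\sum_l\int|x|^kd\mu_l$, and let $\Delta$ be the Kolmogorov distance between $\mu_1\boxplus\cdots\boxplus\mu_N$ and $\omega$. The classical Berry--Esseen inequality suggests the bound $\Delta\le CL_3$. For identical distributions, the rate $N^{-1/2}$ was obtained by Kargin \cite{Kar} in the bounded case and by Chistyakov and G\"otze \cite{CG} under a third moment. For non-identical distributions, however, the bound of \cite{CG} is $\Delta\le C\sqrt{L_3}$, which leaves the problem of removing the square root. Later work includes estimates under lower moments \cite{MS} and estimates for bounded summands and for weighted sums \cite{Neu}.

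For $\boxplus_d$, Arizmendi and Perales \cite{AP2} obtained the rate $N^{-1/2}$ in the L\'evy distance for identical summands, with a constant depending on $d$. Hashemi and Hyun \cite[Section 8]{HH} asked for the sharp dependence on the degree, in the following form. How many self-convolutions, each followed by the dilation by $1/\sqrt2$, are needed to bring every normalized vector of zeros within Euclidean distance $\delta$ of the Hermite zeros?

We treat both problems by one method. The error is measured by
\begin{equation}\label{Lambda}
\Lambda:=\Big|\sum_{l=1}^N\int_\R x^2\chi(x)\,d\mu_l(x)\Big|+\sum_{l=1}^N\int_\R x^2\chi(x)^2\,d\mu_l(x),
\end{equation}
where $\chi(x):=\max\{-1,\min\{x,1\}\}$. This quantity needs only second moments. It is at most $2L_3$, and is much smaller when third moments cancel.

In Section \ref{Small} we study polynomials whose cumulants of order three and higher are small. The derivatives of a polynomial at a point satisfy a linear recurrence whose coefficients are the cumulants. From this recurrence we deduce that the zeros almost satisfy Stieltjes' equations for the Hermite zeros. A maximum principle then locates every zero, with an error independent of $d$.

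In Section \ref{Finite} we combine this with a truncation and prove the Berry--Esseen theorem for $\boxplus_d$ with error $C\Lambda$.

Section \ref{Free} is devoted to the free convolution. Passing to the limit $d\to\infty$ gives the upper bound in
\begin{equation}\label{intro}
c\Lambda\le\Delta+\sum_{l=1}^N\sigma_l^4\le C\Lambda,
\end{equation}
and in particular $\Delta\le CL_3$. The lower bound follows from the Voiculescu transform evaluated at a single point. Inequality (\ref{intro}) is a free analogue of a theorem of Hall and Barbour \cite{HB}. As applications we obtain free analogues of theorems of Ibragimov \cite{Ibr} and of Klartag and Sodin \cite{KS}.

In Section \ref{Doubling} we answer the question of Hashemi and Hyun: when $\delta/d$ is small, the number of steps is $\log_2\big(d(d-1)(d-2)/9\delta^2\big)+O(\delta/d)$, rounded up.

We do not try to optimize the absolute constants, and we do not consider multiplicative or operator-valued convolutions.

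\section{Preliminaries}
Throughout the paper $d\ge2$. The letters $c,C$ denote positive absolute constants which may change from line to line. The constants in $O(\cdot)$ are also absolute. For a probability measure $\mu$ we write $m_k(\mu)$ for its $k$-th moment and $\Phi_\mu(x):=\mu((-\infty,x])$ for its distribution function.

\subsection{Finite free convolution and cumulants}
Let $\Pd$ be the set of monic real polynomials of degree $d$, and $\Rd$ the subset of those with only real zeros. The zeros of $p\in\Rd$ are denoted by $\lambda_1(p)\le\cdots\le\lambda_d(p)$. We put $\mu_p:=\frac1d\sum_i\delta_{\lambda_i(p)}$ and $m_k(p):=m_k(\mu_p)$, and call $p$ centered if $m_1(p)=0$. The dilation is $D_sp(x):=s^dp(x/s)$ for $s>0$.

Let $\partial=d/dx$. A polynomial $p(x)=\sum_k(-1)^ke_kx^{d-k}\in\Pd$ can be written as
\begin{equation}\label{symbol}
p(x)=P(\partial)x^d,\qquad P(t):=\sum_{k=0}^d(-1)^k\frac{(d-k)!}{d!}e_kt^k.
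\end{equation}
If also $q(x)=Q(\partial)x^d$, then $p\boxplus_dq:=P(\partial)Q(\partial)x^d$. This operation is commutative and associative, and it preserves $\Rd$ \cite{MSS,Wal}.

We define cumulants by the formal expansion
\begin{equation}\label{cumdef}
-\frac{tP'(t)}{P(t)}=\sum_{j\ge1}s_jt^j,\qquad\kappa_j(p):=(d-1)^{j-1}s_j\quad(1\le j\le d),
\end{equation}
and set $\kappa_j(p):=0$ for $j>d$. Up to normalization these are the finite free cumulants of \cite{AP1}. They are additive under $\boxplus_d$ and satisfy $\kappa_j(D_sp)=s^j\kappa_j(p)$. The map $p\mapsto(\kappa_1,\dots,\kappa_d)$ is a homeomorphism from $\Pd$ onto $\R^d$. Newton's identities give $\kappa_1=m_1$ and, for centered $p$,
\begin{equation}\label{low}
\kappa_2(p)=m_2(p),\qquad\kappa_3(p)=\frac{d-1}{d-2}m_3(p)\quad(d\ge3).
\end{equation}
For $d=2$ both $\kappa_3$ and $m_3$ vanish. Thus $m_2$ and $m_3$ are additive on centered polynomials, and $|\kappa_3|\le2|m_3|$.

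\begin{example}
The polynomial with cumulants $(0,1,0,\dots,0)$ is $H_d:=D_{1/\sqrt{d-1}}\He_d$, where $\He_d(x)=e^{-\partial^2/2}x^d$ is the Hermite polynomial. We put $h_i:=\lambda_i(H_d)$ and $\omega_d:=\mu_{H_d}$. The $h_i$ are distinct and lie in $[-2,2]$, and $\omega_d\to\omega$ weakly. Moreover $m_4(H_d)=(2d-3)/(d-1)$, so that
\begin{equation}\label{h4}
\sum_{i=1}^d(h_i^2-1)^2=\frac{d(d-2)}{d-1}.
\end{equation}
\end{example}

\subsection{Free convolution}\label{prefree}
Let $G_\mu(z)=\int(z-x)^{-1}d\mu(x)$ and $F_\mu=1/G_\mu$. We use the following results.
\begin{itemize}
\item[(F1)] \cite{Maa} If $\mu$ has mean $0$ and variance $\sigma^2$, then $F_\mu(z)=z-\sigma^2G_\nu(z)$ for a probability measure $\nu$. Means and variances are additive under $\boxplus$.
\item[(F2)] \cite{BV1} The Voiculescu transform $\phi_\mu(z)=F_\mu^{-1}(z)-z$, defined in a truncated cone around the positive imaginary axis, is additive under $\boxplus$. The operation $\boxplus$ is weakly continuous.
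\item[(F3)] \cite{AP1,Mar} If $p_d,q_d\in\Rd$ have uniformly bounded zeros and $\mu_{p_d}\to\mu$, $\mu_{q_d}\to\nu$ weakly as $d\to\infty$, then $\mu_{p_d\boxplus_dq_d}\to\mu\boxplus\nu$ weakly.
\end{itemize}

\subsection{Technical facts}
The first lemma is a standard interlacing property. We include the proof for convenience.

\begin{lemma}\label{interlace}
Let $p,q\in\Rd$.\\
$(1)$ If one zero of $p$ is increased, then no zero of $p\boxplus_dq$ decreases, and the number of zeros of $p\boxplus_dq$ in any half-line $(-\infty,x]$ changes by at most $1$.\\
$(2)$ If the zeros of $q$ lie in $[-R,R]$, then $|\lambda_i(p\boxplus_dq)-\lambda_i(p)|\le R$ for all $i$.
\end{lemma}
\begin{proof}
(1) Let $p(x)=(x-a)f(x)$. Then $p\boxplus_dq=U-aV$, where $U=Q(\partial)(xf)$ and $V=Q(\partial)f$ are monic of degrees $d$ and $d-1$. This polynomial is real-rooted for every real $a$. Hence the common zeros of $U$ and $V$ are real, and $U/V$ takes no real value in the upper half-plane. Since $U(x)/V(x)\sim x$ at infinity, $U/V$ maps the upper half-plane into itself. It therefore has simple real poles, and it increases from $-\infty$ to $\infty$ on each interval complementary to them. Consequently, if $V$ has $n$ zeros in $(-\infty,x]$, then $U-aV$ has $n$ or $n+1$ zeros there, and this number is non-increasing in $a$.

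(2) Move all the zeros of $q$ to $\pm R$, and use (1) and $p\boxplus_d(x\mp R)^d=p(x\mp R)$.
\end{proof}

The Mahler measure of $A(t)=\prod_i(1-\alpha_it)$ is $\mathcal M(A)=\prod_i\max\{1,|\alpha_i|\}$. A theorem of de Bruijn and Springer \cite{dBS} states that
\begin{equation}\label{dBS}
\mathcal M\Big(\sum_{k=0}^d\binom dk^{-1}A_kB_kt^k\Big)\le\mathcal M\Big(\sum_{k=0}^dA_kt^k\Big)\,\mathcal M\Big(\sum_{k=0}^dB_kt^k\Big).
\end{equation}
It yields a bound for cumulants which does not depend on the degree.

\begin{lemma}\label{cumbound}
For $p\in\Rd$ and $j\ge1$ we have $|\kappa_j(p)|\le4^j\int|x|^jd\mu_p(x)$.
\end{lemma}
\begin{proof}
Let $T_d(t)=\sum_{k=0}^dt^k/k!$. For $|t|\le d/4$,
\[
|1-e^{-t}T_d(t)|=\Big|\int_0^t\frac{u^de^{-u}}{d!}du\Big|\le\frac{e^{d/4}(d/4)^{d+1}}{(d+1)!}\le\frac14\Big(\frac{e^{5/4}}4\Big)^d<1.
\]
Therefore $B(t):=T_d(dt/4)$ has no zero in the closed unit disc, and $\mathcal M(B)=1$.

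Let $a_i$ be the zeros of $p$, and factor the polynomial in (\ref{symbol}) as $P(t)=\prod_{i=1}^d(1-\alpha_it)$ with $\alpha_i\in\C$. For $r>0$ we apply (\ref{dBS}) to $A(t)=\prod_i(1-4ra_it/d)$ and $B$. The polynomial on the left-hand side is $P(rt)$, so that
\[
\sum_i\log^+(r|\alpha_i|)\le\sum_i\log^+(4r|a_i|/d).
\]
Since $\int_0^\infty\log^+(ru)\,r^{-j-1}dr=u^j/j^2$ for $u\ge0$, integration gives $\sum_i|\alpha_i|^j\le(4/d)^j\sum_i|a_i|^j$. The claim follows because $s_j=\sum_i\alpha_i^j$ in (\ref{cumdef}).
\end{proof}

\section{Polynomials with small cumulants}\label{Small}
\subsection{Derivatives at a zero}
\begin{definition}
For $p\in\Pd$ we put
\[
\eps(p):=\sum_{j\ge3}4^{j-1}|\kappa_j(p)|,\qquad\eps'(p):=\sum_{j\ge4}4^{j-1}|\kappa_j(p)|.
\]
We say that $p$ is \textit{admissible} if $\kappa_1(p)=0$, $\kappa_2(p)=1$ and $\eps(p)<3/4$.
\end{definition}
The zeros of an admissible polynomial are not assumed to be real.

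\begin{lemma}
Let $p\in\Pd$ satisfy $\kappa_1=0$ and $\kappa_2=1$. For $x\in\C$, the numbers $c_k:=(d-1)^{-k}p^{(k)}(x)$ satisfy
\begin{equation}\label{rec}
c_{k+2}=xc_{k+1}-\frac{d-k}{d-1}c_k-\sum_{j\ge3}\kappa_jc_{k+j}\qquad(0\le k\le d).
\end{equation}
\end{lemma}
\begin{proof}
We apply $P(\partial)$ to the identity $d\cdot x^d=x\partial x^d$ and use the commutation relation $P(\partial)x=xP(\partial)+P'(\partial)$. By (\ref{cumdef}) this gives
\[
d\cdot p=xp'+\partial P'(\partial)x^d=xp'-\sum_{j=1}^ds_jp^{(j)}.
\]
It remains to differentiate $k$ times and divide by $(d-1)^{k+1}$.
\end{proof}

The next estimate is in the spirit of the Poincar\'e--Perron theory of linear recurrences. The point is that $c_k=0$ for $k>d$, which excludes the rapidly growing solutions of (\ref{rec}).

\begin{lemma}\label{derivative}
Let $p$ be admissible and let $x$ be a zero of $p$ with $|x|\le3$. Then $x$ is a simple zero, and
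\begin{equation}\label{growth}
|c_k|\le4^{k-1}|c_1|\qquad(k\ge1).
\end{equation}
\end{lemma}
\begin{proof}
Let $S:=\max_{k\ge0}4^{-k}|c_k|$. The maximum exists and is positive since $p$ is a nonzero polynomial. Suppose that it is attained at an index $k+2$ with $0\le k\le d-2$. We have $c_0=0$, and $(d-k)/(d-1)\le1$ for $k\ge1$. Hence (\ref{rec}) implies
\[
S\le\Big(\frac34+\frac1{16}+\frac{\eps(p)}4\Big)S<S,
\]
a contradiction. Therefore $S=|c_1|/4$, which proves both claims.
\end{proof}

\subsection{Location of the zeros}
For a vector $x=(x_1,\dots,x_d)$ with $x_1<\cdots<x_d$ we define
\[
E_i(x):=x_i-\frac2{d-1}\sum_{j\ne i}\frac1{x_i-x_j}.
\]
Suppose that $\kappa_1(p)=0$, $\kappa_2(p)=1$, and that $p$ has simple real zeros $\lambda=(\lambda_1,\dots,\lambda_d)$. Since $p''(\lambda_i)/p'(\lambda_i)=2\sum_{j\ne i}(\lambda_i-\lambda_j)^{-1}$, the case $k=0$ of (\ref{rec}) at the point $\lambda_i$ reads
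\begin{equation}\label{field}
E_i(\lambda)=\lambda_i-\frac{c_2}{c_1}=\sum_{j\ge3}\kappa_j\frac{c_j}{c_1}.
\end{equation}
In particular $E_i(h)=0$; these are the equations of Stieltjes \cite[Section 6.7]{Sze}. Their stability follows from the usual comparison principle for repelling particles on the line.

\begin{lemma}\label{maximum}
If $x$ and $y$ are strictly increasing vectors, then
\[
\max_i|x_i-y_i|\le\max_i|E_i(x)-E_i(y)|.
\]
\end{lemma}
\begin{proof}
Let $i$ maximize $x_i-y_i$. For $j\ne i$ we have $x_i-x_j\ge y_i-y_j$, and these two numbers have the same sign. Thus $(x_i-x_j)^{-1}\le(y_i-y_j)^{-1}$, and so $E_i(x)-E_i(y)\ge x_i-y_i$. Now exchange $x$ and $y$.
\end{proof}

\begin{theorem}\label{zeros}
An admissible polynomial $p$ has simple real zeros. For $1\le i\le d$ they satisfy
\begin{gather}
|\lambda_i(p)-h_i|\le\eps(p),\label{first}\\
\lambda_i(p)=h_i+\frac{\kappa_3(p)}3(h_i^2-1)+O\big(\kappa_3(p)^2+\eps'(p)\big).\label{second}
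\end{gather}
\end{theorem}
\begin{proof}
We write $\eps=\eps(p)$ and $\eps'=\eps'(p)$.

\textit{Step (1): an a priori estimate.} Assume that all the zeros of $p$ lie in $[-3,3]$. They are simple by Lemma \ref{derivative}, and $|E_i(\lambda)|\le\eps$ by (\ref{growth}) and (\ref{field}). Lemma \ref{maximum} then gives (\ref{first}). In particular the zeros lie in $[-11/4,11/4]$.

\textit{Step (2): removal of the assumption.} For $\tau\in[0,1]$ let $p_\tau$ have the cumulants $(0,1,\tau\kappa_3,\dots,\tau\kappa_d)$. Every $p_\tau$ is admissible. Let $I$ be the set of $\tau$ such that all the zeros of $p_\tau$ lie in $[-11/4,11/4]$. This set is closed and contains $0$. If $\tau\in I$, the zeros of $p_\tau$ are simple, so for $\tau'$ near $\tau$ the real polynomial $p_{\tau'}$ has $d$ real zeros in $(-3,3)$. Then $\tau'\in I$ by Step (1). Therefore $I=[0,1]$, and (\ref{first}) is proved.

\textit{Step (3): the expansion.} At the point $\lambda_i$ we have $c_2/c_1=\lambda_i+O(\eps)$. The case $k=1$ of (\ref{rec}), together with (\ref{growth}) and (\ref{first}), gives $c_3/c_1=h_i^2-1+O(\eps)$. Since $\eps=16|\kappa_3|+\eps'<1$, formula (\ref{field}) becomes
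\begin{equation}\label{field2}
E_i(\lambda)=\kappa_3(h_i^2-1)+O(\kappa_3^2+\eps').
\end{equation}
Let $\theta:=\kappa_3/3$, so that $|\theta|<1/64$, and let $y_i:=h_i+\theta(h_i^2-1)$. Then $y_i-y_j=(h_i-h_j)(1+\theta(h_i+h_j))$. Hence $y$ is strictly increasing, and
\[
\frac1{y_i-y_j}=\frac1{1+2\theta h_i}\Big(\frac1{h_i-h_j}+\frac\theta{1+\theta(h_i+h_j)}\Big).
\]
Summing over $j\ne i$ and using $E_i(h)=0$, we obtain
\[
E_i(y)=y_i-\frac{h_i+2\theta+O(\theta^2)}{1+2\theta h_i}=3\theta(h_i^2-1)+O(\theta^2).
\]
Now (\ref{second}) follows from (\ref{field2}) and Lemma \ref{maximum}.
\end{proof}

\begin{remark}
Bercovici and Voiculescu \cite{BV2} showed that a small analytic perturbation of the $R$-transform of $\omega$ is again the $R$-transform of a probability measure. The first assertion of Theorem \ref{zeros} is a finite version of this fact, with a threshold independent of $d$.
\end{remark}

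\section{Berry--Esseen theorem for the finite free convolution}\label{Finite}
We first consider summands with small zeros.

\begin{lemma}\label{bounded}
Let $q_1,\dots,q_N\in\Rd$ be centered with zeros in $[-M,M]$. Let $q=q_1\boxplus_d\cdots\boxplus_dq_N$ and $\sigma^2=\sum_lm_2(q_l)$.\\
$(1)$ If $\sigma\le1$ and $M\le2^{-11}$, then $\eps(q)<3/4$ and $\eps'(q)\le C\sum_lm_4(q_l)$.\\
$(2)$ In general, $|\lambda_i(q)|\le5\max\{\sigma,2^{11}M\}$ for all $i$.
\end{lemma}
\begin{proof}
(1) By Lemma \ref{cumbound} and additivity, $|\kappa_j(q)|\le4^jM^{j-2}$ for $j\ge3$ and $|\kappa_j(q)|\le4^jM^{j-4}\sum_lm_4(q_l)$ for $j\ge4$. Therefore
\[
\eps(q)\le\frac{4^5M}{1-16M}<\frac34,\qquad\eps'(q)\le\frac{4^7}{1-16M}\sum_lm_4(q_l).
\]
(2) After a dilation we may assume that $\sigma\le1$ and $M\le2^{-11}$. Let $r$ have the cumulants $(0,1-\sigma^2,0,\dots,0)$; its zeros lie in $[-2,2]$. By (1), $q\boxplus_dr$ is admissible, so its zeros lie in $[-3,3]$. Lemma \ref{interlace} (2) gives $|\lambda_i(q)|\le5$.
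\end{proof}

From now on we fix $\eta:=2^{-13}$. For measures $\mu_1,\dots,\mu_N$ we define $\Lambda$ by (\ref{Lambda}), and
\begin{equation}\label{rho}
\rho:=\sum_{l=1}^N\mu_l(\{|x|\ge\eta\}).
\end{equation}
Note that $\rho\le\eta^{-4}\Lambda$.

\begin{theorem}\label{finiteBE}
Let $p_1,\dots,p_N\in\Rd$ be centered with $\sum_lm_2(p_l)=1$, and let $p=p_1\boxplus_d\cdots\boxplus_dp_N$. Let $\Lambda$ and $\rho$ be associated with the measures $\mu_l=\mu_{p_l}$. Then the following statements hold with an absolute constant $C$.
\begin{itemize}
\item[$(1)$] For all $x\in\R$,
\begin{equation}\label{sandwich}
\Phi_{\omega_d}(x-C\Lambda)-\rho\le\Phi_{\mu_p}(x)\le\Phi_{\omega_d}(x+C\Lambda)+\rho.
\end{equation}
In particular, the L\'evy distance between $\mu_p$ and $\omega_d$ is $O(\Lambda)$.
\item[$(2)$] $\frac1d\sum_i|\lambda_i(p)-h_i|\le C\Lambda$.
\item[$(3)$] If the zeros of all $p_l$ lie in $(-\eta,\eta)$, then $\max_i|\lambda_i(p)-h_i|\le C\Lambda$.
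\end{itemize}
\end{theorem}
\begin{proof}
\textit{Step (1): truncation.} Let
\[
T:=\sum_l\int_{|x|\ge\eta}x^2d\mu_l(x)\le\eta^{-2}\Lambda.
\]
We form $\hat p_l$ from $p_l$ by replacing every zero of modulus at least $\eta$ with $0$. The mean of $\hat p_l$ is $b_l=-\int_{|x|\ge\eta}x\,d\mu_l$. Since the zeros of $\hat p_l$ lie in $(-\eta,\eta)$, we have
\[
|b_l|\le\eta,\qquad\sum_l|b_l|\le T/\eta,\qquad\sum_lb_l^2\le T.
\]
The polynomial $q_l(x):=\hat p_l(x+b_l)$ is centered and has its zeros in $[-2\eta,2\eta]$. The total variance $\sigma^2:=\sum_lm_2(q_l)=1-T-\sum_lb_l^2$ lies in $[1-2T,1]$. From $m_3(q_l)=m_3(\hat p_l)-3b_lm_2(\hat p_l)+2b_l^3$ and $m_4(q_l)\le16m_4(\hat p_l)$ we obtain
\begin{equation}\label{m34}
\Big|\sum_lm_3(q_l)\Big|\le\Lambda+T+5\eta T\le C\Lambda,\qquad\sum_lm_4(q_l)\le16\Lambda.
\end{equation}

\textit{Step (2): the truncated convolution.} Let $\hat p$ and $q$ be the convolutions of the $\hat p_l$ and of the $q_l$, respectively. We claim that
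\begin{equation}\label{hat}
\max_i|\lambda_i(\hat p)-h_i|\le C\Lambda.
\end{equation}
Since $\lambda_i(\hat p)=\lambda_i(q)+\sum_lb_l$, it suffices to prove this for $q$.

If $\sigma\ge1/2$, the zeros of $D_{1/\sigma}q_l$ have modulus at most $4\eta=2^{-11}$. By Lemma \ref{bounded} (1), (\ref{low}) and (\ref{m34}), the polynomial $D_{1/\sigma}q$ is admissible and $\eps(D_{1/\sigma}q)\le C\Lambda$. Thus $|\lambda_i(q)-\sigma h_i|\le C\Lambda$ by Theorem \ref{zeros}, while $|\sigma h_i-h_i|\le2(1-\sigma^2)\le4T$.

If $\sigma<1/2$, then $T>3/8$ and hence $\Lambda\ge c$. In this case the claim follows from the bound $|\lambda_i(q)|\le5$ of Lemma \ref{bounded} (2).

\textit{Step (3): restoring the large zeros.} Statement (3) is (\ref{hat}), since then $\hat p=p$. In general we pass from $\hat p$ to $p$ by restoring $d\rho$ zeros, one at a time. By Lemma \ref{interlace} (1), each step changes the distribution function by at most $1/d$. Together with (\ref{hat}) this proves (1).

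When a zero $a$ is restored, all the zeros of the convolution move in the same direction, and their sum changes by $a$ because $m_1$ is additive. Therefore
\[
\frac1d\sum_i|\lambda_i(p)-\lambda_i(\hat p)|\le\sum_l\int_{|x|\ge\eta}|x|\,d\mu_l\le T/\eta,
\]
and (2) follows.
\end{proof}

\section{The rate in the free central limit theorem}\label{Free}
In this section $\mu_1,\dots,\mu_N$ are arbitrary probability measures with mean $0$ and variances $\sigma_l^2$, where $\sum_l\sigma_l^2=1$. We put
\[
\mu:=\mu_1\boxplus\cdots\boxplus\mu_N,\qquad\Delta:=\sup_{x\in\R}|\Phi_\mu(x)-\Phi_\omega(x)|.
\]

\subsection{Upper bound}
\begin{proposition}\label{upper}
For all $x\in\R$ we have
\begin{equation}\label{sandwich2}
\Phi_\omega(x-C\Lambda)-\rho\le\Phi_\mu(x)\le\Phi_\omega(x+C\Lambda)+\rho.
\end{equation}
\end{proposition}
\begin{proof}
First let each $\mu_l$ be finitely supported with rational weights. If $d$ is a multiple of a common denominator of the weights, then $\mu_l=\mu_{p_l}$ for some $p_l\in\Rd$, and $\Lambda$ and $\rho$ do not depend on $d$. We let $d\to\infty$ in (\ref{sandwich}), using (F3) repeatedly; the zeros stay bounded by Lemma \ref{interlace} (2). This gives (\ref{sandwich2}) at the continuity points of $\Phi_\mu$, and hence everywhere by right continuity.

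In general, we choose measures $\mu_l^{(n)}$ of the above kind which converge to $\mu_l$ weakly, together with their second moments. After an affine change of variable tending to the identity, we may assume that $\mu_l^{(n)}$ has mean $0$ and variance $\sigma_l^2$. The integrands in (\ref{Lambda}) are continuous and bounded in modulus by $x^2$, so $\Lambda^{(n)}\to\Lambda$. The set in (\ref{rho}) is closed, so $\limsup_n\rho^{(n)}\le\rho$. The conclusion follows from the weak continuity of $\boxplus$.
\end{proof}

\subsection{Lower bound}
\begin{lemma}\label{voic}
Let $\xi$ be a probability measure with mean $0$ and variance $\sigma^2\le1$. Then $\phi_\xi$ extends analytically to $\{\im z>4\}$, where it satisfies $|\phi_\xi(z)|\le1$ and $F_\xi(z+\phi_\xi(z))=z$. Moreover,
\[
\Big|\phi_\xi(z)-\int_\R\frac{x^2}{z-x}d\xi(x)\Big|\le\sigma^4\qquad(\im z>4).
\]
\end{lemma}
\begin{proof}
By (F1), $F_\xi(w)=w-B(w)$ with $|B(w)|\le\sigma^2/3$ and $|B'(w)|\le\sigma^2/9$ for $\im w>3$. Hence $w\mapsto z+B(w)$ is a contraction of the disc $|w-z|\le1$. Its fixed point $w(z)$ is analytic in $z$ and satisfies $F_\xi(w(z))=z$. Thus $w(z)-z=B(w(z))$ extends $\phi_\xi$, and $|\phi_\xi(z)-B(z)|\le\sigma^4/27$. On the other hand,
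\[
\int_\R\frac{x^2}{z-x}d\xi(x)=z^2G_\xi(z)-z=B(z)+\frac{B(z)^2}{F_\xi(z)},
\]
and the last term has modulus at most $\sigma^4/36$, since $|F_\xi(z)|\ge\im z$.
\end{proof}

\begin{theorem}\label{exact}
There exist absolute constants $c,C>0$ such that
\[
c\Lambda\le\Delta+\sum_{l=1}^N\sigma_l^4\le C\Lambda.
\]
\end{theorem}
\begin{proof}
The density of $\omega$ is at most $1/\pi$ and $\rho\le\eta^{-4}\Lambda$. Hence $\Delta\le C\Lambda$ by Proposition \ref{upper}. Also
\[
\sigma_l^4\le2\Big(\int_{|x|\le1}x^2d\mu_l\Big)^2+2\Big(\int_{|x|>1}x^2d\mu_l\Big)^2\le2\int_\R x^2\chi(x)^2d\mu_l.
\]
This proves the upper bound.

For the lower bound we put $z=5i$, $g=1/z$ and $w=z+\phi_\mu(z)$. Then $G_\mu(w)=g$, $\im w\ge4$ and $|w|\le6$. Let $g_0=G_\omega(w)$. Integration by parts gives $|g-g_0|\le\pi\Delta/4$. Since $g_0^2-wg_0+1=0$, we have
\[
\frac1{z^2}-\frac{\phi_\mu(z)}z=g^2-wg+1=(g-g_0)(g+g_0-w)=O(\Delta).
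\]
Therefore $\phi_\mu(z)=1/z+O(\Delta)$. By (F2) and analytic continuation, $\phi_\mu(z)=\sum_l\phi_{\mu_l}(z)$. We apply Lemma \ref{voic} to each $\mu_l$ and use
\[
\frac{x^2}{z-x}=\frac{x^2}z+\frac{x^3}{z(z-x)}
\]
to obtain
\[
\Big|\sum_l\int_\R\frac{x^3}{5i-x}d\mu_l\Big|\le C\Big(\Delta+\sum_l\sigma_l^4\Big).
\]
Taking the real and imaginary parts, we see that the same bound holds for
\[
\sum_l\int_\R\frac{x^4}{x^2+25}d\mu_l\qquad\text{and}\qquad\Big|\sum_l\int_\R\frac{x^3}{x^2+25}d\mu_l\Big|.
\]
The proof is completed by the elementary inequalities
\[
x^2\chi(x)^2\le\frac{26x^4}{x^2+25},\qquad\Big|x^2\chi(x)-\frac{25x^3}{x^2+25}\Big|\le4x^2\chi(x)^2.\qedhere
\]
\end{proof}

\begin{remark}
The term $\sum_l\sigma_l^4$ cannot be omitted from the lower bound, since $\Delta=0$ when all $\mu_l$ are semicircle laws.
\end{remark}

\subsection{Consequences}
\begin{corollary}\label{lyapunov}
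$(1)$ $\Delta\le CL_{2+\gamma}$ for $0<\gamma\le1$. In particular, $\Delta\le CL_3$.\\
$(2)$ If $L_4<\infty$, then $\Delta\le C\big(|\sum_lm_3(\mu_l)|+L_4\big)$.\\
$(3)$ If all $\mu_l$ are concentrated on $(-\eta,\eta)$, then each quantile of $\mu$ differs from the corresponding quantile of $\omega$ by at most $C\Lambda$.
\end{corollary}
\begin{proof}
For (1) we use $\chi(x)^2\le|\chi(x)|\le|x|^\gamma$, and for (2) we use $|x^3-x^2\chi(x)|\le x^4$. Statement (3) is (\ref{sandwich2}) with $\rho=0$.
\end{proof}

For identical distributions we obtain the same criterion as Ibragimov's \cite{Ibr} in the classical case.

\begin{corollary}
Let $\xi$ have mean $0$ and variance $1$, and let $\Delta_N$ be the value of $\Delta$ when every $\mu_l$ is the dilation of $\xi$ by $N^{-1/2}$. The following statements are equivalent.
\begin{itemize}
\item[$(1)$] $\sup_N\sqrt N\Delta_N<\infty$.
\item[$(2)$] Both $t\int_{|x|>t}x^2d\xi$ and $\int_{|x|\le t}x^3d\xi$ are bounded for $t\ge1$.
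\end{itemize}
\end{corollary}
\begin{proof}
Here $\sum_l\sigma_l^4=1/N$. By Theorem \ref{exact}, (1) is equivalent to the boundedness of
\[
\Big|\int_{|x|\le t}x^3d\xi\Big|+t\int_{|x|>t}x^2d\xi+\frac1t\int_{|x|\le t}x^4d\xi
\]
along $t=\sqrt N$. Boundedness of the first two terms along this sequence implies (2), since consecutive values of $t$ have ratio at most $\sqrt2$. Conversely, (2) bounds the third term because $\int_{|x|\le t}x^4d\xi\le\int_0^t2s\int_{|x|>s}x^2d\xi\,ds$.
\end{proof}

\begin{example}
Let $X_1,\dots,X_N$ be free with a common distribution $\xi$ of mean $0$, variance $1$ and finite fourth moment. For a unit vector $\theta\in\R^N$, let $\Delta(\theta)$ be the Kolmogorov distance between the distribution of $\sum_l\theta_lX_l$ and $\omega$. Corollary \ref{lyapunov} (2) gives
\[
\Delta(\theta)\le Cm_4(\xi)\Big(\Big|\sum_l\theta_l^3\Big|+\sum_l\theta_l^4\Big).
\]
If $\theta$ is uniformly distributed on the sphere, then $\mathbb E(\sum_l\theta_l^3)^2\le15/N^2$ and $\mathbb E\sum_l\theta_l^4\le3/N$. Hence $\mathbb E\Delta(\theta)\le Cm_4(\xi)/N$. This is the rate found by Klartag and Sodin \cite{KS} for classically independent variables, under the same moment assumption.
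\end{example}

\section{Iterated self-convolutions}\label{Doubling}
Let $d\ge3$. Following \cite{HH}, we consider centered polynomials $p\in\Rd$ with $m_2(p)=d-1$. Their vectors of zeros lie on the sphere of radius $\sqrt{d(d-1)}$, as does that of $\He_d$. We define
\[
R(d,N):=\sup_p\Big(\sum_{i=1}^d\big|\lambda_i(D_{1/\sqrt N}\,p^{\boxplus_dN})-\lambda_i(\He_d)\big|^2\Big)^{1/2}.
\]
By continuity, the supremum is the same if we only allow polynomials with simple zeros. Applying $p\mapsto D_{1/\sqrt2}(p\boxplus_dp)$ a total of $m$ times corresponds to $N=2^m$. The question of Hashemi and Hyun thus concerns
\[
m(d,\delta):=\min\{m\ge0:R(d,2^m)\le\delta\}.
\]

\begin{theorem}\label{worst}
For all $d\ge3$ and $N\ge1$,
\begin{equation}\label{order}
c\,d\min\{1,\sqrt{d/N}\}\le R(d,N)\le C\,d\min\{1,\sqrt{d/N}\}.
\end{equation}
If $N\ge2^{22}d$, then
\begin{equation}\label{asymp}
R(d,N)=\frac{\sqrt{d(d-1)(d-2)}}{3\sqrt N}\Big(1+O\big(\sqrt{d/N}\big)\Big).
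\end{equation}
\end{theorem}
\begin{proof}
We rescale so that $m_2(p)=1$, which divides all distances by $\sqrt{d-1}$, and put $q:=D_{1/\sqrt N}\,p^{\boxplus_dN}$. The zeros of $D_{1/\sqrt N}p$ have modulus at most $M:=\sqrt{d/N}$. We recall Wilkins' inequality \cite{Wil}:
\begin{equation}\label{wilkins}
|m_3(p)|\le\frac{d-2}{\sqrt{d-1}},
\end{equation}
with equality when $d-1$ zeros of $p$ coincide. By (\ref{low}), the maximum of $|\kappa_3(q)|$ is therefore $\sqrt{(d-1)/N}$.

Let $N\ge2^{22}d$. By Lemma \ref{bounded} (1), $q$ is admissible and $\eps'(q)\le CM^2$. Then (\ref{second}) and (\ref{h4}) give
\[
\sqrt{d-1}\,\Big(\sum_i|\lambda_i(q)-h_i|^2\Big)^{1/2}=\frac{|\kappa_3(q)|}3\sqrt{d(d-2)}+O(d^2/N).
\]
Taking the supremum over $p$ proves (\ref{asymp}). The upper bound in (\ref{order}) follows from this and the trivial bound $R(d,N)\le2d$.

For the lower bound, take $p$ with equality in (\ref{wilkins}), so that $|m_3(q)|\ge cM$. Let $u_i:=\lambda_i(q)-h_i$ and $W:=(\frac1d\sum_iu_i^2)^{1/2}\le2$. Lemma \ref{bounded} (2) gives $|u_i|\le C\max\{1,M\}$. Since $\sum_ih_i^3=0$,
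\[
cM\le\Big|\frac1d\sum_i(3h_i^2u_i+3h_iu_i^2+u_i^3)\Big|\le C\max\{1,M\}\,W.
\]
Thus $R(d,N)\ge\sqrt{d(d-1)}\,W\ge c\,d\min\{1,M\}$.
\end{proof}

\begin{corollary}
There exist absolute constants $c_0,C>0$ with the following property. For $d\ge3$ and $0<\delta\le c_0d$,
\[
\Big\lceil\ell-\frac{C\delta}d\Big\rceil\le m(d,\delta)\le\Big\lceil\ell+\frac{C\delta}d\Big\rceil,\qquad\text{where }\ \ell:=\log_2\frac{d(d-1)(d-2)}{9\delta^2}.
\]
\end{corollary}
\begin{proof}
Let $N_0:=2^\ell$. Then $\sqrt{d/N_0}\le C\delta/d$, and (\ref{asymp}) reads
\[
R(d,N)/\delta=\sqrt{N_0/N}\,\big(1+O(\sqrt{d/N})\big).
\]
If $c_0$ is small and $C$ is large, it follows that $R(d,N)\le\delta$ for all $N\ge N_0(1+C\delta/d)$.

Conversely, suppose that $R(d,N)\le\delta$. If $c_0$ is small, the lower bound in (\ref{order}) forces $d/N$ to be so small that (\ref{asymp}) applies, with its last factor at least $1/2$. Hence $N\ge N_0/4$. The error in (\ref{asymp}) is then $O(\delta/d)$, which gives $N\ge N_0(1-C\delta/d)$. It remains to put $N=2^m$.
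\end{proof}

\section{Remarks and discussions}
In the range $c_0d<\delta\le2d$, where $\delta$ is comparable to the radius of the sphere, the last corollary only gives $m(d,\delta)\le m(d,c_0d)\le\log_2d+C$. We have not determined $m(d,\delta)$ more precisely there.

The horizontal shift in (\ref{sandwich}) cannot be absorbed into the vertical error when $d$ is finite. Indeed, the Kolmogorov distance between $\mu_p$ and $\omega_d$ is at least $1/d$ whenever $p\ne H_d$. Theorem \ref{zeros} itself has no such limitation: it remains informative when $\eps(p)$ is far smaller than the spacing of the Hermite zeros, and this is what Section \ref{Doubling} requires.

We do not know an earlier proof of the inequality $\Delta\le CL_3$ for non-identical distributions. Since the subject is active, we note that the results above go beyond that inequality in three respects. They hold for polynomials of every degree, they need only second moments and allow third moments to cancel, and in the free case they come with a matching lower bound.

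\end{document}
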